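\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\SSS}{\mathbb S}
\newcommand{\CCC}{\mathcal C}
\newcommand{\VVV}{\mathcal V}
\newcommand{\AAA}{\mathcal A}
\newcommand{\UUU}{\mathcal U}
\newcommand{\KKK}{\mathcal K}
\newcommand{\HH}[1]{H^{#1}_{(0)}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}

\title{Almost global asymptotic stabilization of the eigenstates\\ of a 1D infinite square potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
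\maketitle

\begin{abstract}
A quantum particle is confined to an interval and controlled by a uniform electric field. For every static field, zero included, and every eigenstate, we construct a single Lipschitz feedback law under which the eigenstate is stable and attracts, strongly in $L^2$, every state that is not orthogonal to it. Global stabilization by such a law is impossible. Outside a discrete set of fields, the elementary Lyapunov feedback suffices. For $H^s$ data, $0<s\le3$, it gives convergence in $H^s$ and the $L^2$ rate $t^{-s/6}$, whose exponent is sharp. For these fields and $H^3$ data, one switch to a second law gives any exponential rate. The main tool is a normal form based on the revival period of the well.
\end{abstract}

\noindent\textbf{Key words.} bilinear Schr\"odinger equation, feedback stabilization, Lyapunov function, normal form

\noindent\textbf{AMS subject classifications.} 93C20, 35Q41, 93D15

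\section{Introduction}

\subsection{Main result}

Let $I:=(-1/2,1/2)$. The wave function of a particle confined to $I$, in an electric field $u(t)\in\RR$, solves
\begin{equation}\label{sys}
i\partial_t\Psi=-\tfrac12\partial_x^2\Psi-u(t)x\Psi,\qquad \Psi(t,\pm1/2)=0,\qquad \Psi(0)=\Psi_0 .
\end{equation}
The control is $u$, and the state $\Psi(t)$ lies on the unit sphere $\SSS$ of $L^2=L^2(I,\CC)$. We write $\ps fg=\int_If\bar g$. Let $A:=-\frac12\partial_x^2$, with domain $H^2\cap H^1_0$. For $s\in\RR$, let $\HH s:=D(A^{s/2})$, with norm $\|\cdot\|_s$, and let $\|\cdot\|:=\|\cdot\|_0$. Solutions are understood in the sense of Duhamel's formula. The following standard statement is proved in the Appendix.

\begin{proposition}\label{wp}
Let $u:\SSS\to\RR$ be Lipschitz. For every $\Psi_0\in\SSS$, the system \eqref{sys} with control $u(\Psi(t))$ has a unique solution $\Psi\in C^0(\RR_+,\SSS)\cap C^1(\RR_+,\HH{-2})$, and $\Psi(t)$ is continuous in $(t,\Psi_0)$. If $\Psi_0\in\HH s$ with $0\le s\le3$, then $\Psi\in C^0(\RR_+,\HH s)$.
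\end{proposition}

For $\sigma\in\RR$, the operator $A_\sigma:=A-\sigma x$ has simple eigenvalues $\lambda_{1,\sigma}<\lambda_{2,\sigma}<\cdots$ and real normalized eigenvectors $\phi_{j,\sigma}$, all analytic in $\sigma$ \cite{Kato}. One has $\lambda_{j,0}=j^2\pi^2/2$. Since the global phase has no physical meaning, the target is the circle
\[
\CCC_{k,\sigma}:=\{e^{i\alpha}\phi_{k,\sigma}\,;\ \alpha\in\RR\},\qquad\text{and we set}\qquad d_s(\Psi):=\dist_{\HH s}(\Psi,\CCC_{k,\sigma}).
\]

Beauchard and Mirrahimi \cite{BM} stabilized this circle approximately. Given $\epsilon,\gamma,\Gamma,s>0$ and a small enough $\sigma$, they found a feedback law such that $\limsup d_0(\Psi(t))\le\epsilon$ whenever $\Psi_0\in\HH2$ has $H^s$ norm at most $\Gamma$ and $|\ps{\Psi_0}{\phi_{k,\sigma}}|>\gamma$. Their law depends on these four parameters. We remove the four parameters, the regularity of $\Psi_0$ and the smallness of $\sigma$.

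\begin{theorem}\label{main}
Let $k\in\NN^*$, $\sigma\in\RR$ and $\delta>0$. There exists a Lipschitz feedback law $u:\SSS\to[\sigma-\delta,\sigma+\delta]$, invariant under changes of phase, with the following properties. For every $\Psi_0\in\SSS$, the closed-loop solution satisfies
\[
d_0(\Psi(t))\le3\,d_0(\Psi_0)\qquad\text{for all }t\ge0,
\]
and
\[
\lim_{t\to+\infty}d_0(\Psi(t))=0\quad\Longleftrightarrow\quad\ps{\Psi_0}{\phi_{k,\sigma}}\neq0 .
\]
\end{theorem}

Some initial states must be excluded, for a topological reason, and no rate of convergence holds for all $L^2$ data (Proposition \ref{obstr}).

When $\sigma$ avoids an explicit discrete set $E_k$, which contains $0$, we prove more. One may then take the elementary law
\begin{equation}\label{law}
u=\sigma+v_\sigma(\Psi),\qquad v_\sigma(\Psi):=-\varsigma\,\Im\Big(\ps{x\Psi}{\phi_{k,\sigma}}\,\overline{\ps{\Psi}{\phi_{k,\sigma}}}\Big),
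\end{equation}
with any gain $\varsigma>0$. For $\Psi_0\in\HH s$, $0<s\le3$, not orthogonal to the target, it gives $d_s(\Psi(t))\to0$ and $d_0(\Psi(t))=o(t^{-s/6})$. Conversely, the rate of decay determines the regularity of $\Psi_0$ (Corollary \ref{explicit}). For $s=3$, a single switch to a second law gives any exponential rate (Theorem \ref{rapid}). When $\sigma\in E_k$, our law involves a scalar fixed point equation, and we prove neither a rate nor convergence in $\HH s$ for $s>0$.

\subsection{A brief bibliography}

The exact controllability of \eqref{sys} was studied in \cite{B,BC}. Beauchard and Laurent \cite{BL} identified $\HH3$ as the natural space for $L^2$ controls. We use their regularity estimate throughout.

In finite dimension, Lyapunov laws such as \eqref{law} are analyzed by LaSalle's principle \cite{MRT,BCMR}. The implicit Lyapunov function that handles degenerate targets is due to Beauchard, Coron, Mirrahimi and Rouchon \cite{BCMR}, and was applied to \eqref{sys} in \cite{BM}. We borrow it in Section \ref{s:all}.

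In infinite dimension, the difficulty is that mass may escape to high energies. Earlier works prevent this by changing the Lyapunov function. A cut-off in energy gives approximate stabilization \cite{BM,M}. Nersesyan \cite{N} added a small multiple of an $H^2$ norm. With this function, Beauchard and Nersesyan \cite{BN} proved convergence to the ground state, weakly in $H^2$, in any dimension; see also \cite{Mo}. Their theorem is, to our knowledge, the closest one to Theorem \ref{main}. It requires $H^2$ data and a feedback tuned to the initial state. It also requires coupling and non-resonance conditions, which fail for \eqref{sys} at $\sigma=0$. For the unmodified law \eqref{law}, a loss of mass was expected in \cite[Section 1.3]{BM}. We show that it does not occur when $\sigma\notin E_k$.

Exponential decay in $\HH3$, under a coupling hypothesis on the dipole moment, was obtained for the linearized equation by Coron, Gagnon and Morancey \cite{CGM}; see \cite{HL,GHMXZ} for recent extensions. Nguyen \cite{Ng} obtained it for the nonlinear equation near the ground state, using Gramian operators. The local part of Theorem \ref{rapid} is a variant of his result. What is new there is the almost global conclusion.

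Quadratic normal forms go back to Poincar\'e and, for dispersive equations, to Shatah \cite{Sh}. The passage from a weak observability inequality to a polynomial rate is also classical \cite{AT}.

\subsection{Heuristic of the proof}

The law \eqref{law} makes $1-|\ps\Psi{\phi_{k,\sigma}}|^2$ decrease, and this gives $v\in L^2(\RR_+)$. If $v$ were integrable, the trajectory would be precompact. To bridge the gap, we look for a cancellation.

The free motion is periodic: $e^{-iTA}=\Id$ for
\[
T:=4/\pi .
\]
Since $\lambda_{j,\sigma}-\lambda_{j,0}\to0$, the coupling between two high levels is almost $T$-periodic for every $\sigma$. The control oscillates at the frequencies $\lambda_{j,\sigma}-\lambda_{k,\sigma}$. Its high frequency amplitudes are therefore multiplied by nearly $q=e^{iT\lambda_{k,\sigma}}$ after each period. If $q\ne1$, the first order effects of successive periods on the high levels cancel, like the terms of a geometric sum. What remains is quadratic in $v$, hence summable.

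To make this rigorous, we sample the component of $\Psi$ orthogonal to the target at the times $nT$. A change of unknown removes the quadratic term of the resulting recurrence, up to summable errors. The linear part is strongly stable, and the convergence follows.

For an arbitrary $\sigma$, we let the static field depend on the value of the Lyapunov function. If this value had a positive limit, the field would converge to a point outside $E_k$, and the previous argument would force the limit to be zero.

\subsection{Structure of the article}

Section \ref{s:gen} treats $\sigma\notin E_k$, through a convergence theorem that allows a slowly varying field. Section \ref{s:all} deduces Theorem \ref{main} for every $\sigma$. Section \ref{s:rapid} concerns exponential rates, and Section \ref{s:opt} the optimality of the statements. Two routine proofs are given in the Appendix.

\section{Stabilization of $\CCC_{k,\sigma}$ with $\sigma\notin E_k$}\label{s:gen}

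From now on, $k$ and $\varsigma>0$ are fixed. For $\tau\in\RR$ we write
\[
\phi_\tau:=\phi_{k,\tau},\qquad V_\tau(\Psi):=1-|\ps\Psi{\phi_\tau}|^2 .
\]
On $\SSS$ we have $d_0(\Psi)^2=2-2|\ps\Psi{\phi_\sigma}|$, so that
\begin{equation}\label{dV}
V_\sigma\le d_0^2\le2V_\sigma .
\end{equation}
For fixed $\tau$ and a continuous control, \eqref{sys} and \eqref{law} give
\begin{equation}\label{lyap}
\frac d{dt}V_\tau(\Psi(t))=-\frac2\varsigma\,(u(t)-\tau)\,v_\tau(\Psi(t)).
\end{equation}

\subsection{Main result}

The exceptional set is
\[
E_k:=\Big\{\tau\,;\ \lambda_{k,\tau}\in\tfrac{\pi^2}2\ZZ\Big\}\cup\Big\{\tau\,;\ \lambda_{j,\tau}+\lambda_{l,\tau}=2\lambda_{k,\tau}\text{ for some }j<k<l\Big\}.
\]
It contains $0$, and it is locally finite by Proposition \ref{discrete} below. For instance, the Rayleigh principle gives $0<\lambda_{1,\tau}<\pi^2/2$ for $0<|\tau|<\pi^2$, so $E_1\cap(-\pi^2,\pi^2)=\{0\}$.

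\begin{theorem}\label{core}
Let $s\in[0,3]$, $\Psi_0\in\SSS\cap\HH s$ and $\tau\in C^0(\RR_+,\RR)$. Let $\Psi$ solve \eqref{sys} with $u(t)=\tau(t)+v(t)$, where $v(t)=v_{\tau(t)}(\Psi(t))$. Set $\rho(t):=|\ps{\Psi(t)}{\phi_{\tau(t)}}|$ and $p(t):=(\tau(t),\rho(t))$. Assume that, for some constant $C$,
\begin{equation}\label{slow}
v\in L^2(\RR_+),\qquad|p(t')-p(t)|\le C\int_t^{t'}v^2\quad\text{for }0\le t\le t',
\end{equation}
and that the limit $\bar p=(\bar\tau,\bar\rho)$ of $p(t)$ satisfies $\bar\tau\notin E_k$ and $\bar\rho>0$. Then $\bar\rho=1$ and $\dist_{\HH s}(\Psi(t),\CCC_{k,\bar\tau})\to0$.
\end{theorem}

\begin{corollary}\label{explicit}
Let $\sigma\notin E_k$ and $\Psi_0\in\SSS$ with $\ps{\Psi_0}{\phi_\sigma}\ne0$. Let $\Psi$ solve \eqref{sys} with the law \eqref{law}.
\begin{itemize}
\item[(i)] If $\Psi_0\in\HH s$ with $0\le s\le3$, then $d_s(\Psi(t))\to0$.
\item[(ii)] If $\Psi_0\in\HH s$ with $0<s\le3$, then $d_0(\Psi(t))=o(t^{-s/6})$.
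\item[(iii)] If $d_0(\Psi(t))=O(t^{-s/6})$ with $0<s\le3$, then $\Psi_0\in\HH{s'}$ for every $s'<s$.
\end{itemize}
\end{corollary}

\subsection{Preliminaries}

\subsubsection{Eigenvalues and eigenvectors of $A_\tau$}

Multiplication by $x$ preserves $D(A)$, so $D(A_\tau^2)=D(A^2)$, and $\tau\mapsto\phi_\tau$ is smooth with values in $\HH4$. By interpolation and duality, for $|s|\le4$, the norm $\|\xi\|_s$ is equivalent to the \emph{adapted norm} $(\sum_jj^{2s}|\ps\xi{\phi_{j,\tau}}|^2)^{1/2}$, which $e^{-itA_\tau}$ preserves. Since $\int_Ix\,dx=0$, the Sturm--Liouville asymptotics \cite[Chapter 2, Theorem 4]{PT} give, for fixed $\tau$ and $j\to\infty$,
\begin{equation}\label{asym}
\lambda_{j,\tau}=\tfrac12j^2\pi^2+o(1),\qquad\phi_{j,\tau}=\pm\phi_{j,0}+O(1/j)\ \text{ in }L^2,\qquad|\phi_{j,\tau}'(\pm\tfrac12)|=\sqrt2\,\pi j+O(1).
\end{equation}

The couplings below were shown not to vanish in \cite{B}, for $k=1$ and small $\tau\neq0$. An identity of hypervirial type gives the whole range.

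\begin{proposition}\label{coupling}
For every $\tau\ne0$, there exist $c,C>0$ such that $\beta_j:=\ps{x\phi_{k,\tau}}{\phi_{j,\tau}}$ satisfies $cj^{-3}\le|\beta_j|\le Cj^{-3}$ for all $j\ne k$.
\end{proposition}

\begin{proof}
In this proof, $\phi_j$ and $\lambda_j$ stand for $\phi_{j,\tau}$ and $\lambda_{j,\tau}$. From $A_\tau(x\phi_j)=\lambda_jx\phi_j-\phi_j'$ we get $(\lambda_j-\lambda_l)\ps{x\phi_j}{\phi_l}=\ps{\phi_j'}{\phi_l}$. Integrating $(\phi_j'\phi_l')'$ over $I$, with $\phi_j''=-2(\lambda_j+\tau x)\phi_j$, then gives
\begin{equation}\label{virial}
\tfrac12\big[\phi_j'\phi_l'\big]_{-1/2}^{1/2}=(\lambda_j-\lambda_l)^2\ps{x\phi_j}{\phi_l}+\tau\ps{\phi_j}{\phi_l}.
\end{equation}
By symmetry, assume $\tau>0$. The case $l=j$ shows that $|\phi_j'(\frac12)|>|\phi_j'(-\frac12)|$ for every $j$. The case $l=k\ne j$ therefore gives
\[
2(\lambda_j-\lambda_k)^2|\beta_j|\ge|\phi_j'(\tfrac12)|\big(|\phi_k'(\tfrac12)|-|\phi_k'(-\tfrac12)|\big)>0 .
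\]
Both bounds now follow from \eqref{asym} and \eqref{virial}.
\end{proof}

\begin{proposition}\label{discrete}
Every bounded interval contains finitely many points of $E_k$.
\end{proposition}

\begin{proof}
Since $|\lambda_{j,\tau}-\lambda_{j,0}|\le|\tau|/2$, only finitely many of the equations defining $E_k$ have a solution in a given bounded interval. By analyticity, it is enough to check that none holds identically. The min-max principle, with test functions supported in $(1/4,1/2)$, shows that $\lambda_{k,\tau}\to-\infty$ as $\tau\to+\infty$. This settles the first family of equations.

For the second family we argue as in \cite{BM}, with the coefficient $\lambda_j^{(2)}$ of $\tau^2$ in $\lambda_{j,\tau}$. The function $\chi:=\frac1{2\pi^2j^2}\big((x^2-\frac14)\phi_{j,0}'-x\phi_{j,0}\big)$ lies in $D(A)$ and solves $(A-\lambda_{j,0})\chi=x\phi_{j,0}$. Hence
\[
\lambda_j^{(2)}=-\ps{x\chi}{\phi_{j,0}}=\frac1{2\pi^2j^2}\Big(\frac52\int_Ix^2\phi_{j,0}^2-\frac18\Big)=\frac1{24\pi^2j^2}-\frac5{8\pi^4j^4}.
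\]
Suppose that $\lambda_{j,\tau}+\lambda_{l,\tau}\equiv2\lambda_{k,\tau}$ with $j<k<l$. Then $j^2+l^2=2k^2$ and, since $\pi^2$ is irrational, $j^{-2}+l^{-2}=2k^{-2}$. This contradicts the strict convexity of $y\mapsto1/y$.
\end{proof}

For $\tau\notin E_k$, set $\omega_j:=\lambda_{j,\tau}-\lambda_{k,\tau}$. The numbers $\pm\omega_j$, $j\ne k$, are pairwise distinct. They form a set $\Omega$ whose consecutive gaps tend to infinity. For such a set, the Ingham--Haraux theorem \cite{H} states that, for every $t_*>0$, there exist $c,C>0$ with
\begin{equation}\label{ingham}
c\sum_{\omega\in\Omega}|h_\omega|^2\le\int_0^{t_*}\Big|\sum_{\omega\in\Omega}h_\omega e^{-i\omega t}\Big|^2dt\le C\sum_{\omega\in\Omega}|h_\omega|^2\qquad\text{for all }h\in\ell^2(\Omega).
\end{equation}

\subsubsection{Solutions of the Cauchy problem}

We use the following result \cite[Proposition 2]{BL}. Let $t_*>0$, $u\in L^2((0,t_*),\RR)$, $\psi_0\in\HH3$ and $f\in L^2((0,t_*),H^3\cap H^1_0)$. The solution $\psi=\Sigma_u(\psi_0,f)$ of $i\dot\psi=A\psi-ux\psi-f$, $\psi(0)=\psi_0$, belongs to $C^0([0,t_*],\HH3)$, and
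\begin{equation}\label{BL}
\sup_t\|\psi(t)\|_3\le C\big(\|\psi_0\|_3+\|f\|_{L^2((0,t_*),H^3)}\big),
\end{equation}
where $C$ is uniform for $u$ in bounded sets. By conjugation and time reversal, the same holds for the backward problem.

Let $\UUU:=L^2((0,T),\RR)$. Let $\AAA$ be the Banach algebra of $\CC$-linear operators that are bounded on both $\HH{-3}$ and $\HH3$, with the larger of the two norms. It is stable under adjoints. By interpolation, its norm dominates the operator norm on $\HH s$ for $|s|\le3$. Set
\[
\Lambda_\tau:=A_\tau-\lambda_{k,\tau},\qquad\mu_\tau:=x-\ps{x\phi_\tau}{\phi_\tau},\qquad b_\tau:=\mu_\tau\phi_\tau,\qquad P_\tau:=\Id-\ps\cdot{\phi_\tau}\phi_\tau .
\]
Thus $\Lambda_\tau\phi_\tau=0$, $b_\tau\perp\phi_\tau$, $b_\tau\in H^3\cap H^1_0$, and $v_\tau(\Psi)=-\varsigma\Im(\ps\Psi{b_\tau}\overline{\ps\Psi{\phi_\tau}})$.

For $w\in\UUU$, let $U_{\tau,w}(t)$ be the unitary propagator of $i\dot\Phi=\Lambda_\tau\Phi-w\mu_\tau\Phi$. It is the propagator of \eqref{sys} with $u=\tau+w$, multiplied by the phase $e^{i\alpha(t)}$, where $\alpha(t)=\lambda_{k,\tau}t-\ps{x\phi_\tau}{\phi_\tau}\int_0^tw$. We also set
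\[
(Y_{\tau,w}\xi)(t):=\ps{U_{\tau,w}(t)\xi}{b_\tau},\qquad0\le t\le T .
\]

\begin{proposition}\label{smooth}
The maps $(\tau,w)\mapsto U_{\tau,w}(t)\in\AAA$ and $(\tau,w)\mapsto Y_{\tau,w}\in\mathcal L(\HH{-3},L^2(0,T))$ are $C^2$ on $\RR\times\UUU$. These maps and their first two derivatives are bounded on bounded sets, uniformly in $t\in[0,T]$.
\end{proposition}

\begin{proof}
We have $\Sigma_{u+h}(\psi_0,f)=\Sigma_u(\psi_0,f)+\Sigma_u\big(0,hx\,\Sigma_{u+h}(\psi_0,f)\big)$, and $\|hx\psi\|_{L^2((0,T),H^3)}\le C\|h\|_\UUU\sup_t\|\psi(t)\|_3$. By \eqref{BL}, iterating this identity expands $\Sigma_{u+h}$ as a power series in $h$, in operator norm. Its radius and bounds are uniform for $u$ in bounded sets. The backward problem is treated in the same way.

Consequently $U_{\tau,w}(t)$ and its adjoint have the stated regularity in $\mathcal L(\HH3)$, and duality gives it in $\mathcal L(\HH{-3})$. The adjoint of $Y_{\tau,w}$ sends $h$ to $\int_0^Th(t)U_{\tau,w}(t)^*b_\tau\,dt$. This is the value at time $0$ of the backward solution with $\psi(T)=0$ and $f=ihe^{-i\alpha}b_\tau$. So this adjoint has the stated regularity in $\mathcal L(L^2(0,T),\HH3)$.
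\end{proof}

In particular, with $D_\tau:=e^{-iT\Lambda_\tau}$, we have in $\AAA$
\begin{equation}\label{taylor}
U_{\tau,w}(T)=D_\tau+G_\tau(w)+O(\|w\|_\UUU^2),\qquad G_\tau(w):=i\int_0^Tw(t)\,e^{-i(T-t)\Lambda_\tau}\mu_\tau e^{-it\Lambda_\tau}dt .
\end{equation}

\subsubsection{The linearized closed-loop system}

The operators $L_p,W_p,S_p$ below are only $\RR$-linear. For $p=(\tau,\rho)$, let
\[
L_p\xi:=-i\Lambda_\tau\xi-i\varsigma\rho^2\,\Im\ps\xi{b_\tau}\,b_\tau,\qquad D(L_p)=\HH2 .
\]
It commutes with $P_\tau$. The function $\xi(t)=e^{tL_p}\xi$ solves $\dot\xi=-i\Lambda_\tau\xi+i\rho wb_\tau$, where $w(t)=-\varsigma\rho\,\Im\ps{\xi(t)}{b_\tau}$. Hence $\frac d{dt}\|\xi(t)\|^2=-\frac2\varsigma w^2$, and $e^{tL_p}$ is a contraction of $L^2$. Introduce the Volterra operator on $\UUU$
\[
(K_\tau w)(t):=\int_0^t\Re\ps{e^{-i(t-t')\Lambda_\tau}b_\tau}{b_\tau}\,w(t')\,dt' .
\]
Its kernel is bounded, so $\Id+\varsigma\rho^2K_\tau$ is invertible. By Duhamel's formula, $w=W_p\xi$ on $(0,T)$, where
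\begin{equation}\label{W}
W_p\xi:=-\varsigma\rho\,(\Id+\varsigma\rho^2K_\tau)^{-1}\Im(Y_{\tau,0}\xi).
\end{equation}
Note that $W_pP_\tau=W_p$. The operator $S_p:=e^{TL_p}P_\tau$ therefore satisfies
\begin{gather}
S_p\xi=D_\tau P_\tau\xi+\rho\,G_\tau(W_p\xi)\phi_\tau,\label{S}\\
\|S_p\xi\|^2=\|\xi\|^2-|\ps\xi{\phi_\tau}|^2-\tfrac2\varsigma\|W_p\xi\|_\UUU^2\qquad(\xi\in L^2).\label{energy}
\end{gather}
By Proposition \ref{smooth}, the operators $W_p:\HH{-3}\to\UUU$ and $S_p-D_\tau:\HH{-3}\to\HH3$ are bounded, and locally Lipschitz in $p$.

\begin{proposition}\label{linear}
Let $\bar p=(\bar\tau,\bar\rho)$ with $\bar\tau\notin E_k$ and $\bar\rho>0$.
\begin{itemize}
\item[(i)] There exists $C$ such that $\|\xi\|_{-3}\le C\big(|\ps\xi{\phi_\tau}|+\|W_p\xi\|_\UUU\big)$ for all $\xi\in\HH{-3}$ and all $p$ near $\bar p$.
\item[(ii)] The operator $S_{\bar p}-\Id$ is invertible on $\HH{-3}$.
\item[(iii)] Let $p_n\to\bar p$ with $\sum|p_{n+1}-p_n|<\infty$, and let $0\le s\le3$. The products $\Pi_{n,m}:=S_{p_{n-1}}\cdots S_{p_m}$ are bounded on $\HH s$, uniformly in $n\ge m$. For every $m$ and $\xi\in\HH s$, $\|\Pi_{n,m}\xi\|_s\to0$ as $n\to\infty$.
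\end{itemize}
\end{proposition}

\begin{proof}
(i) We have $Y_{\bar\tau,0}\xi=\sum_{j\ne k}\beta_j\ps\xi{\phi_{j,\bar\tau}}e^{-i\omega_jt}$. By \eqref{ingham} and Proposition \ref{coupling}, $\|\Im Y_{\bar\tau,0}\xi\|_\UUU\ge c\|P_{\bar\tau}\xi\|_{-3}$. With \eqref{W}, this gives the inequality at $\bar p$. It persists near $\bar p$ by continuity in operator norm.

(ii) By \eqref{asym}, $e^{-iT\lambda_{j,\bar\tau}}\to1$. So the eigenvalues $q_j:=e^{-iT\omega_j}$ of $D_{\bar\tau}$ satisfy
\begin{equation}\label{q}
q_j\longrightarrow q:=e^{iT\lambda_{k,\bar\tau}},\qquad\text{and $q\ne1$ because $\lambda_{k,\bar\tau}\notin\tfrac{\pi^2}2\ZZ$.}
\end{equation}
Thus $S_{\bar p}-\Id$ is a compact perturbation of $(q-1)\Id$, and it suffices to prove that it is injective. If $S_{\bar p}\xi=\xi$, then $(\Id-D_{\bar\tau})\xi\in\HH3$, so $\xi\in\HH3$ by \eqref{q}. Now \eqref{energy} and (i) give $\xi=0$.

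(iii) The operator $\Id-L_p$ is an isomorphism from $\HH2$ to $L^2$. Moreover, $L_p+iA$ is bounded on $L^2$ and on $\HH2$, and locally Lipschitz in $p$ in both norms. So, locally uniformly in $p$ and $p'$, the norm $|\xi|_p:=\|(\Id-L_p)^2\xi\|$ is equivalent to $\|\xi\|_4$, and $|\xi|_{p'}\le(1+C|p-p'|)|\xi|_p$. Since $S_p$ commutes with $L_p$, we have $|S_p\xi|_p\le|\xi|_p$. The products are therefore uniformly bounded on $\HH4$. They are contractions of $L^2$, so they are uniformly bounded on $\HH s$ by interpolation.

Let $\xi\in\HH4$ and $\xi_n:=\Pi_{n,m}\xi$. By \eqref{energy} and (i), $\|\xi_n\|^2-\|\xi_{n+1}\|^2\ge c\|\xi_n\|_{-3}^2$ for large $n$. Thus $\xi_n\to0$ in $\HH{-3}$. Being bounded in $\HH4$, it tends to $0$ in $\HH s$. The general case follows by density.
\end{proof}

\subsection{Proof of Theorem \ref{core} and Corollary \ref{explicit}}

\begin{proof}[Proof of Theorem \ref{core}]
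Let $p_n=(\tau_n,\rho_n):=p(nT)$. We only consider $n\ge n_0$, where $n_0$ is large and will be increased finitely many times. All constants are independent of $n$. Write
\[
\Psi(nT)=e^{i\vartheta_n}(\rho_n\phi_{\tau_n}+\zeta_n),\qquad\zeta_n\perp\phi_{\tau_n},
\]
and set
\[
a_n:=\|\zeta_n\|_{-3},\qquad\delta_n:=\|v(nT+\cdot)\|_\UUU,\qquad w_n:=u(nT+\cdot)-\tau_n\in\UUU .
\]
By \eqref{slow}, $\sum\delta_n^2<\infty$ and $|p(nT+t)-p_n|\le C\delta_n^2$ for $t\in[0,T]$. In particular $\|w_n\|_\UUU\le C\delta_n$. Up to a phase, $\Psi(nT+t)$ equals
\begin{equation}\label{Phi}
\Phi_n(t):=U_{\tau_n,w_n}(t)(\rho_n\phi_{\tau_n}+\zeta_n).
\end{equation}

\emph{Step 1: the control is linear in $\zeta_n$, up to a summable error.}
Let $z(t):=\ps{\Phi_n(t)}{\phi_{\tau_n}}$ and $y(t):=\ps{\Phi_n(t)}{b_{\tau_n}}$. Using Proposition \ref{smooth}, expand $U_{\tau_n,w_n}(t)\phi_{\tau_n}$ to first order in $w_n$, and $Y_{\tau_n,w_n}\zeta_n$ to order zero. This gives, in $L^2(0,T)$,
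\[
y(t)=i\rho_n\int_0^t\ps{e^{-i(t-t')\Lambda_{\tau_n}}b_{\tau_n}}{b_{\tau_n}}w_n(t')\,dt'+(Y_{\tau_n,0}\zeta_n)(t)+O(\delta_n^2+\delta_na_n).
\]
Hence $\|y\|_{L^2(0,T)}\le C(\delta_n+a_n)$. Since $\dot z=iw_ny$ and $z(0)=\rho_n$, we get $\sup|z-\rho_n|\le C(\delta_n^2+\delta_na_n)$. The function $v_\tau(\Psi)$ is phase invariant, and locally Lipschitz in $\tau$ uniformly on $\SSS$. Therefore, in $\UUU$,
\[
w_n=-\varsigma\Im(y\bar z)+O(\delta_n^2)=-\varsigma\rho_n^2K_{\tau_n}w_n-\varsigma\rho_n\Im(Y_{\tau_n,0}\zeta_n)+O(\delta_n^2+\delta_na_n).
\]
By \eqref{W}, this means $w_n=W_{p_n}\zeta_n+O(\delta_n^2+\delta_na_n)$. Proposition \ref{linear}(i) then gives $a_n\le C\delta_n+C\delta_na_n$. Since $\delta_n\to0$, we conclude that
\begin{equation}\label{step1}
a_n\le C\delta_n,\qquad w_n=W_{p_n}\zeta_n+O(\delta_n^2),\qquad z(T)=\rho_n+O(\delta_n^2).
\end{equation}

\emph{Step 2: the recurrence.}
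Let $\mathcal X$ be the Banach space of bounded $\RR$-linear maps from $\HH{-3}$ to $\AAA$. The element $\mathcal N_p:=G_\tau\circ W_p$ of $\mathcal X$ is locally Lipschitz in $p$. Set $N_n:=\mathcal N_{p_n}(\zeta_n)$ and $S_n:=S_{p_n}$. By \eqref{taylor} and \eqref{step1}, we have in $\AAA$
\begin{equation}\label{Un}
U_n:=U_{\tau_n,w_n}(T)=D_{\tau_n}+N_n+O(\delta_n^2),\qquad N_n=O(\delta_n).
\end{equation}
By \eqref{S}, $(D_{\tau_n}+N_n)(\rho_n\phi_{\tau_n}+\zeta_n)=\rho_n\phi_{\tau_n}+S_n\zeta_n+N_n\zeta_n$. On the other hand,
\[
\zeta_{n+1}=e^{-i\alpha_n}\Phi_n(T)-\rho_{n+1}\phi_{\tau_{n+1}},
\]
where $\alpha_n$ is the argument of $\ps{\Phi_n(T)}{\phi_{\tau_{n+1}}}=\rho_n+O(\delta_n^2)$. Since $\bar\rho>0$, we have $\alpha_n=O(\delta_n^2)$. Also $\|\rho_{n+1}\phi_{\tau_{n+1}}-\rho_n\phi_{\tau_n}\|_3\le C\delta_n^2$. Thus
\begin{equation}\label{rec}
\zeta_{n+1}=S_n\zeta_n+N_n\zeta_n+e_n,\qquad\|e_n\|\le C\delta_n^2,\qquad\|e_n\|_s\le C\delta_n^2(1+\|\zeta_n\|_s).
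\end{equation}
The term $N_n\zeta_n$ is not known to be summable in $\HH s$. However, $\|N_n\zeta_n\|_{-3}\le C\delta_na_n$, so that
\begin{equation}\label{recweak}
\|\zeta_{n+1}-S_n\zeta_n\|_{-3}\le C\delta_n^2 .
\end{equation}

\emph{Step 3: the homological equation.}
With the notation \eqref{q} and an integer $J$ to be chosen, let
\[
F:=\sum_{j\le J}(q_j-q)\ps\cdot{\phi_{j,\bar\tau}}\phi_{j,\bar\tau},\qquad\widetilde D_\tau:=D_\tau-F .
\]
The operator $F$ is bounded from $\HH{-3}$ to $\HH3$, and $\|\widetilde D_{\bar\tau}-q\Id\|_\AAA\le C\sup_{j>J}|q_j-q|$ with $C$ independent of $J$. Define a bounded operator $\mathcal T_p$ on $\mathcal X$ by
\[
(\mathcal T_p\mathcal R)(\xi):=\mathcal R(S_p\xi)\,\widetilde D_\tau-\widetilde D_\tau\,\mathcal R(\xi).
\]
The elements of $\AAA$ commute with the scalar $q$. Hence, as $J\to\infty$, $\mathcal T_{\bar p}$ converges in norm to the operator $\mathcal R\mapsto q\,\mathcal R\circ(S_{\bar p}-\Id)$. This operator is invertible by Proposition \ref{linear}(ii). We fix $J$ such that $\mathcal T_{\bar p}$ is invertible.

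Since $\mathcal T_p$ is locally Lipschitz in $p$, the element $\mathcal R_p:=-\mathcal T_p^{-1}\mathcal N_p$ of $\mathcal X$ is well defined and Lipschitz near $\bar p$. Set $R_n:=\mathcal R_{p_n}(\zeta_n)$ and $R_n':=\mathcal R_{p_n}(S_n\zeta_n)$. By construction,
\begin{equation}\label{homol}
N_n+R_n'\widetilde D_{\tau_n}-\widetilde D_{\tau_n}R_n=0 .
\end{equation}
By \eqref{step1}, \eqref{recweak} and $|p_{n+1}-p_n|\le C\delta_n^2$, we have in $\AAA$
\begin{equation}\label{Rn}
R_n=O(\delta_n),\qquad R_n'=O(\delta_n),\qquad R_{n+1}=R_n'+O(\delta_n^2).
\end{equation}

\emph{Step 4: the normal form.}
We may assume that $\|R_n\|_\AAA\le1/2$. Then $\eta_n:=(\Id+R_n)\zeta_n$ and $\zeta_n$ have comparable norms in $\HH s$. The operators $F_n:=S_n-\widetilde D_{\tau_n}$ are uniformly bounded from $\HH{-3}$ to $\HH3$. By \eqref{rec} and \eqref{Rn},
\[
\eta_{n+1}-S_n\eta_n=\big(N_n+R_n'\widetilde D_{\tau_n}-\widetilde D_{\tau_n}R_n\big)\zeta_n+R_n'F_n\zeta_n-F_nR_n\zeta_n+O\big(\delta_n^2(1+\|\zeta_n\|_s)\big)
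\]
in $\HH s$. The first term vanishes by \eqref{homol}. The next two have norm at most $C\delta_na_n\le C\delta_n^2$ in $\HH3$. Hence
\[
\eta_{n+1}=S_n\eta_n+f_n,\qquad\|f_n\|_s\le C\delta_n^2(1+\|\eta_n\|_s),
\]
and so
\[
\eta_n=\Pi_{n,n_0}\eta_{n_0}+\sum_{m=n_0}^{n-1}\Pi_{n,m+1}f_m .
\]
Proposition \ref{linear}(iii) and the discrete Gronwall lemma show that $\|\eta_n\|_s$ is bounded. Therefore $\sum\|f_m\|_s<\infty$. The same proposition and dominated convergence now give $\|\eta_n\|_s\to0$.

Thus $\|\zeta_n\|_s\to0$ and $\rho_n^2=1-\|\zeta_n\|^2\to1$. Finally, \eqref{Phi} and Proposition \ref{smooth} give
\[
\sup_{0\le t\le T}\|\Phi_n(t)-\rho_n\phi_{\tau_n}\|_s\le C(\delta_n+\|\zeta_n\|_s)\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
(i) By \eqref{lyap}, $\frac d{dt}\rho^2=\frac2\varsigma v^2$, and $\rho\ge\rho(0)>0$. So Theorem \ref{core} applies with $\tau\equiv\sigma$. We keep the notation of its proof.

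(ii) Let $r_n:=V_\sigma(\Psi(nT))=\|\zeta_n\|^2$. If some $r_n$ vanishes, there is nothing to prove. Otherwise, \eqref{step1} and the interpolation inequality $\|\zeta\|^{s+3}\le\|\zeta\|_{-3}^s\|\zeta\|_s^3$ give
\[
r_n-r_{n+1}=\tfrac2\varsigma\delta_n^2\ge c\,a_n^2\ge c\,r_n^{1+3/s}\|\zeta_n\|_s^{-6/s}.
\]
By convexity, $r_{n+1}^{-3/s}-r_n^{-3/s}\ge\frac{3c}s\|\zeta_n\|_s^{-6/s}$, which tends to infinity. Hence $r_n=o(n^{-s/3})$. The claim follows from \eqref{dV} and the monotonicity of $V_\sigma(\Psi(t))$.

(iii) We may assume $s<3$. We have $\sum_{n\ge m}\delta_n^2=\frac\varsigma2r_m\le Cm^{-s/3}$. The Cauchy--Schwarz inequality on dyadic blocks gives $\sum_{n<m}\delta_n\le Cm^{1/2-s/6}$. By \eqref{Un}, \eqref{homol} and \eqref{Rn},
\[
(\Id+R_{n+1})U_n=D_\sigma(\Id+R_n)+R_n'F-FR_n+O(\delta_n^2)\qquad\text{in }\AAA .
\]
Fix $m>n_0$. Define unit vectors of $L^2$ by $\chi_m:=\phi_\sigma$ and $\chi_n:=U_n^{-1}\chi_{n+1}$ for $n_0\le n<m$. Let $h_n$ be the adapted $\HH3$ norm of $(\Id+R_n)\chi_n$. The last identity gives $h_n\le h_{n+1}+C\delta_n+C\delta_n^2h_n$, with $C$ independent of $m$. If $n_0$ is large enough, it follows that
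\[
\|\chi_{n_0}\|_3\le C\Big(1+\sum_{n<m}\delta_n\Big)\le Cm^{1/2-s/6}.
\]
By unitarity, $\|\Psi(n_0T)-e^{i\alpha}\chi_{n_0}\|=d_0(\Psi(mT))\le Cm^{-s/6}$ for some $\alpha$. Taking $m=l^6$ for large integers $l$, we obtain
\[
\Big(\sum_{j\ge l}|\ps{\Psi(n_0T)}{\phi_{j,\sigma}}|^2\Big)^{1/2}\le Cl^{-s}+Cl^{-3}\,l^{3-s}=2Cl^{-s}.
\]
So $\Psi(n_0T)\in\HH{s'}$ for every $s'<s$. The same holds for $\Psi_0$, because the inverse propagators belong to $\AAA$.
\end{proof}

\section{Stabilization of $\CCC_{k,\sigma}$ with arbitrary $\sigma$}\label{s:all}

\subsection{Main result}

Let $\sigma\in\RR$ and $M:=2\max\{\|\partial_\tau\phi_\tau\|\,;\ \sigma\le\tau\le\sigma+1\}$. For these values of $\tau$, we have $|\partial_\tau V_\tau|\le M$ on $\SSS$. By Proposition \ref{discrete}, every small enough $\kappa\in(0,1]$ satisfies
\begin{equation}\label{kappa}
\kappa M\le1/2,\qquad(\sigma,\sigma+\kappa]\cap E_k=\emptyset .
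\end{equation}
We fix such a $\kappa$ and set $\theta(r):=\sigma+\kappa r(1-r)$. The next proposition is proved in the Appendix.

\begin{proposition}\label{implicit}
For every $\Psi\in\SSS$, the equation $r=V_{\theta(r)}(\Psi)$ has a unique solution $r=\VVV(\Psi)$ in $[0,1]$. The function $\VVV$ is Lipschitz and phase invariant, and
\begin{equation}\label{compare}
|\VVV-V_\sigma|\le\tfrac12\VVV(1-\VVV).
\end{equation}
\end{proposition}

\begin{theorem}\label{all}
The Lipschitz and phase invariant law
\begin{equation}\label{law2}
u(\Psi):=\theta(\VVV(\Psi))+v_{\theta(\VVV(\Psi))}(\Psi)
\end{equation}
has the stability and convergence properties stated in Theorem \ref{main}.
\end{theorem}

Since $|u-\sigma|\le\kappa/4+\varsigma/2$, Theorem \ref{main} follows by taking $\kappa$ and $\varsigma$ small.

\subsection{Preliminaries}

Let $\Psi$ solve \eqref{sys} with the law \eqref{law2} and $\Psi_0\in\SSS$. Set $r(t):=\VVV(\Psi(t))$, $\tau(t):=\theta(r(t))$ and $v(t):=v_{\tau(t)}(\Psi(t))$.

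\begin{lemma}\label{decrease}
The function $r$ is $C^1$, and $\frac4{3\varsigma}v^2\le-\dot r\le\frac4\varsigma v^2$.
\end{lemma}

\begin{proof}
The function $(t,\tau)\mapsto V_\tau(\Psi(t))$ is $C^1$, because $\Psi\in C^1(\RR_+,\HH{-2})$ and $\tau\mapsto\phi_\tau$ is smooth in $\HH2$. By \eqref{kappa}, $|\theta'(r)\,\partial_\tau V_\tau|\le1/2$ along the trajectory. Since $r$ is continuous, the implicit function theorem shows that it is $C^1$. Differentiating $r=V_{\theta(r)}(\Psi)$ and using \eqref{lyap}, we find
\[
\big(1-\theta'(r)\,\partial_\tau V_\tau(\Psi)\big)\,\dot r=-\tfrac2\varsigma v^2 .
\]
The first factor lies in $[1/2,3/2]$.
\end{proof}

\subsection{Proof of Theorem \ref{all}}

By \eqref{dV}, \eqref{compare} and Lemma \ref{decrease},
\[
d_0(\Psi(t))^2\le2V_\sigma(\Psi(t))\le3r(t)\le3r(0)\le6V_\sigma(\Psi_0)\le6\,d_0(\Psi_0)^2 .
\]
This proves the stability estimate.

By \eqref{compare}, $\VVV=1$ if and only if $V_\sigma=1$. Hence $u=\sigma$ on the states orthogonal to $\phi_\sigma$. If $\Psi_0\perp\phi_\sigma$, the solution is therefore $e^{-itA_\sigma}\Psi_0$, which stays orthogonal to $\phi_\sigma$.

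Now assume that $\ps{\Psi_0}{\phi_\sigma}\ne0$. Then $r(0)<1$, and $r(t)$ decreases to some $\bar r\in[0,1)$. By Lemma \ref{decrease}, $v\in L^2(\RR_+)$, and the functions $\tau=\theta(r)$ and $\rho=\sqrt{1-r}$ satisfy \eqref{slow}. Suppose that $\bar r>0$. Then $\bar\tau=\theta(\bar r)\in(\sigma,\sigma+\kappa]$ lies outside $E_k$, and $0<\bar\rho<1$. This contradicts Theorem \ref{core} with $s=0$. Hence $\bar r=0$, and $d_0(\Psi(t))^2\le3r(t)\to0$. \qed

\section{Rapid stabilization of $\CCC_{k,\sigma}$ with $\sigma\notin E_k$}\label{s:rapid}

\subsection{Main result}

Fix $\sigma\notin E_k$ and $\nu>0$. We drop the index $\sigma$ from $\phi,\Lambda,\mu,b,P$. For $\xi\in L^2$ and $j\ne k$, set
\[
c_{\omega_j}(\xi):=\frac{\ps\xi{\phi_{j,\sigma}}}{i\beta_j},\qquad c_{-\omega_j}(\xi):=\overline{c_{\omega_j}(\xi)} .
\]
By Proposition \ref{coupling}, these coordinates identify $P\HH3$ with the \emph{symmetric} sequences of $\ell^2(\Omega)$, meaning those with $c_{-\omega}=\bar c_\omega$. We use a pole-shifting feedback, of a type that is familiar in the linear theory \cite{Re,GHMXZ}:
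\[
\KKK\xi:=-\sum_{\omega\in\Omega}\gamma_\omega c_\omega(\xi),\qquad\gamma_\omega:=2\nu\prod_{\omega'\in\Omega\setminus\{\omega\}}\Big(1+\frac{2\nu}{i(\omega'-\omega)}\Big).
\]
It is real valued because $\gamma_{-\omega}=\bar\gamma_\omega$. The second law is
\begin{equation}\label{law3}
u=\sigma+\KKK\zeta,\qquad\zeta:=\frac{\Psi}{\ps\Psi\phi}-\phi .
\end{equation}
Since $\KKK$ is unbounded on $\HH3$, we specify the meaning of the closed-loop system. A solution is a solution $\Psi\in C^0(\RR_+,\HH3)$ of \eqref{sys} with $u\in L^2_{\rm loc}$, such that $\ps\Psi\phi$ never vanishes and the series $\KKK\zeta(\cdot)$ converges to $u-\sigma$ in $L^2_{\rm loc}$.

\begin{theorem}\label{rapid}
There exist $r_*,C>0$ such that, for every $\Psi_0\in\SSS\cap\HH3$ with $d_3(\Psi_0)\le r_*$, the system \eqref{sys}, \eqref{law3} has a unique solution, and $d_3(\Psi(t))\le Ce^{-\nu t}d_3(\Psi_0)$.

For any $\Psi_0\in\SSS\cap\HH3$ with $\ps{\Psi_0}\phi\ne0$, apply \eqref{law} until the first time at which $d_3(\Psi)\le r_*$, and \eqref{law3} afterwards. This time is finite, and $d_3(\Psi(t))=O(e^{-\nu t})$.
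\end{theorem}

\subsection{Proof of Theorem \ref{rapid}}

The second assertion follows from the first one and from Corollary \ref{explicit}(i) with $s=3$. We prove the first one.

\emph{Step 1: the coefficients.}
By \eqref{asym}, an interval of length $\ell\ge1$ contains at most $C\sqrt\ell$ points of $\Omega$. A dyadic decomposition gives
\begin{equation}\label{count}
\sup_{y\in\RR}\sum_{\omega\in\Omega}\frac1{|a+i(y+\omega)|}\le Ca^{-1/2}\qquad(a\ge1).
\end{equation}
Since $\Omega$ is uniformly separated, the products $\gamma_\omega$ converge, and their partial products are bounded uniformly in $\omega$. Expanding finite products in partial fractions and passing to the limit by dominated convergence, we get
\[
\prod_{\omega\in\Omega}\Big(1+\frac{2\nu}{z+i\omega}\Big)=1+\sum_{\omega\in\Omega}\frac{\gamma_\omega}{z+i\omega}\qquad(\Re z\ne0).
\]
The left side vanishes at $z=-2\nu-i\omega'$ for every $\omega'\in\Omega$. Hence
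\begin{equation}\label{zeros}
\sum_{\omega\in\Omega}\gamma_\omega\Gamma_{\omega,\omega'}=1,\qquad\text{where}\quad\Gamma_{\omega,\omega'}:=\frac1{2\nu+i(\omega'-\omega)}=\int_0^\infty e^{-2\nu t}e^{i(\omega-\omega')t}dt .
\end{equation}

\emph{Step 2: the linear closed-loop system.}
Let $t_*>0$ and $\mathcal F:=P(H^3\cap H^1_0)$. Suppose that $\dot\xi=-i\Lambda\xi+f$, with $\xi(0)\in P\HH3$ and $f\in L^2((0,t_*),\mathcal F)$. We claim that the series $\KKK\xi(\cdot)$ converges in $L^2(0,t_*)$, with norm at most $C(\|\xi(0)\|_3+\|f\|_{L^2(\mathcal F)})$.

For $f=0$, this is \eqref{ingham}. When $f$ has values in $P\HH3$, it follows by Duhamel's formula, Minkowski's inequality and dominated convergence. Since $P\HH3$ is closed and of finite codimension in $\mathcal F$, it remains to treat $\xi(0)=0$ and $f=h(t)\varphi$, with $h$ real and $\varphi\in\mathcal F$ fixed. We have $A_\sigma\varphi\in H^1$, so \eqref{asym} gives $\lambda_{j,\sigma}\ps\varphi{\phi_{j,\sigma}}=O(1/j)$. The sequence $c_\omega(\varphi)$ is therefore bounded. After extension of $h$ by zero, the map $e^{-at}h\mapsto e^{-at}\KKK\xi$ is the Fourier multiplier
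\[
-\sum_{\omega\in\Omega}\frac{\gamma_\omega c_\omega(\varphi)}{a+i(y+\omega)} .
\]
By \eqref{count}, its partial sums converge pointwise and are bounded by $Ca^{-1/2}$. This proves the claim.

Take $\varphi=ib$ and $a$ large. Then $h\mapsto\KKK\xi$ is a strict contraction of $L^2((0,t_*),e^{-2at}dt)$. With \eqref{BL}, it follows that the problem
\begin{equation}\label{lin}
\dot\xi=-i\Lambda\xi+iwb+f,\qquad w=\KKK\xi,\qquad\xi(0)=\xi_0,
\end{equation}
has a unique solution in $\mathcal E:=L^2((0,t_*),\RR)\times C^0([0,t_*],P\HH3)$, and that
\begin{equation}\label{linest}
\|(w,\xi)\|_{\mathcal E}\le C_*\big(\|\xi_0\|_3+\|f\|_{L^2(\mathcal F)}\big).
\end{equation}

Now let $f=0$, so that \eqref{lin} reads $\dot c_\omega=-i\omega c_\omega+w$ and $w=-\sum\gamma_\omega c_\omega$. By \eqref{ingham}, the Gram matrix $\Gamma$ is bounded and coercive on $\ell^2(\Omega)$. It commutes with $(h_\omega)\mapsto(\bar h_{-\omega})$, so it is an isomorphism of the symmetric sequences. For a finitely supported symmetric $h$, set $h_\omega(t):=h_\omega e^{-(2\nu+i\omega)t}$. By \eqref{zeros}, the pair $c(t):=-\Gamma h(t)$, $w(t):=\sum h_\omega(t)$ is a solution. The initial data so obtained are dense in $P\HH3$. By \eqref{linest}, every solution with $f=0$ therefore satisfies
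\begin{equation}\label{lindecay}
\|\xi(t)\|_3\le C_0e^{-2\nu t}\|\xi_0\|_3,
\end{equation}
with $C_0$ independent of $t_*$.

\emph{Step 3: the nonlinear system.}
With $u=\sigma+w$, the function $\zeta$ of \eqref{law3} solves
\[
\dot\zeta=-i\Lambda\zeta+iwb+iw\,g(\zeta),\qquad g(\zeta):=\mu\zeta-\ps\zeta b(\phi+\zeta)\in\mathcal F .
\]
Conversely, if $\zeta$ solves this equation, then $\Phi=\ps{\Psi_0}\phi\exp(i\int_0^tw\ps\zeta b)\,(\phi+\zeta)$ solves $i\dot\Phi=\Lambda\Phi-w\mu\Phi$, which is \eqref{sys} up to a phase. Near $\CCC_{k,\sigma}$, the quantities $\|\zeta\|_3$ and $d_3(\Psi)$ are comparable.

Fix $t_*$ such that $C_0e^{-\nu t_*}\le1/2$. On the ball of radius $\varrho\le1$ of $\mathcal E$, the map $(w,\zeta)\mapsto iwg(\zeta)\in L^2(\mathcal F)$ is $C\varrho$-Lipschitz, and it vanishes at $0$. For small $\zeta_0$, solving \eqref{lin} with $\xi_0=\zeta_0$ and $f=iwg(\zeta)$ thus defines a contraction of the ball of radius $2C_*\|\zeta_0\|_3$. By \eqref{linest} and \eqref{lindecay}, its fixed point satisfies
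\[
\|\zeta(t_*)\|_3\le\tfrac12e^{-\nu t_*}\|\zeta_0\|_3+C\|\zeta_0\|_3^2\le e^{-\nu t_*}\|\zeta_0\|_3 .
\]
Iteration gives a global solution with the stated decay.

Suppose that another solution agrees with this one up to some time. On a short interval after that time, both lie in a small ball of the corresponding space $\mathcal E$. The estimate \eqref{linest} holds on shorter intervals with the same constant, as one sees by extending $f$ by zero. The contraction estimate then shows that the two solutions agree on this interval. \qed

\section{Optimality}\label{s:opt}

The first statement below is a topological obstruction of a classical kind \cite{BB}. The second rests on the compactness phenomenon of Ball, Marsden and Slemrod \cite{BMS}. The third explains the choice of $\HH3$ in Theorem \ref{rapid}.

\begin{proposition}\label{obstr}
Let $k\in\NN^*$ and $\sigma\in\RR$.
\begin{itemize}
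\item[(i)] Suppose that a feedback law generates a continuous semiflow on $\SSS$ for which $\CCC_{k,\sigma}$ is Lyapunov stable. For every $j\ne k$, some unit vector in the span of $\phi_{k,\sigma}$ and $\phi_{j,\sigma}$ is not attracted to $\CCC_{k,\sigma}$.
\item[(ii)] Let $f:\RR_+\to(0,\infty)$ tend to $0$. There exists $\Psi_0\in\SSS$, not orthogonal to $\phi_{k,\sigma}$, such that $\limsup d_0(\Psi(t))/f(t)=\infty$ for every bounded control.
\item[(iii)] If $\sum_n\|u-\sigma\|_{L^2(nT,(n+1)T)}<\infty$ and $d_0(\Psi(t))\to0$, then $\Psi_0\in\HH3$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) For $a\in\CC$ with $|a|\le1$, let $\Psi^a$ be the solution issued from $a\phi_{k,\sigma}+\sqrt{1-|a|^2}\,\phi_{j,\sigma}$. Set $h_t(a):=\ps{\Psi^a(t)}{\phi_{k,\sigma}}$. Stability makes $\CCC_{k,\sigma}$ invariant. So $h_t$ maps the unit circle to itself, with degree $1$ for all $t$. If every $\Psi^a$ were attracted, then stability, continuity and the compactness of the disc would give a time $t$ with $d_0(\Psi^a(t))<1$ for all $a$. The map $h_t$ would have no zero in the disc, which contradicts its degree.

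(ii) Choose $t_n\to\infty$ with $f(t_n)\le4^{-n}$. Let $Z_n$ be the set of states that some control with $|u|\le n$ sends into $\CCC_{k,\sigma}$ at time $t_n$. By the backward form of \eqref{BL}, $Z_n$ is bounded in $\HH3$. So we can choose $k<j_1<j_2<\cdots$ such that $|\ps\xi{\phi_{j_n,\sigma}}|\le2^{-n-1}$ for $\xi\in Z_n$. Take $\Psi_0:=\sqrt{2/3}\,\phi_{k,\sigma}+\sum_{n\ge1}2^{-n}\phi_{j_n,\sigma}$. By unitarity, $d_0(\Psi(t_n))\ge\dist_{L^2}(\Psi_0,Z_n)\ge2^{-n-1}$ as soon as $n\ge\|u\|_{L^\infty}$.

(iii) Let $w_n:=u(nT+\cdot)-\sigma$. By Proposition \ref{smooth}, $U_{\sigma,w_n}(T)^{-1}$ has norm at most $1+C\|w_n\|_\UUU$ for the adapted norm of $\HH3$. The states that $u$ sends into $\CCC_{k,\sigma}$ at the times $nT$ therefore form a bounded subset of $\HH3$. The state $\Psi_0$ is an $L^2$ limit of such states, so it belongs to $\HH3$.
\end{proof}

\section{Appendix}

\subsection{Proof of Proposition \ref{wp}}

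Extend $u$ to a bounded Lipschitz function on $L^2$. The map $\Psi\mapsto u(\Psi)x\Psi$ is Lipschitz on bounded sets and has linear growth. The contraction principle and Gronwall's lemma give a unique global solution, continuous in $(t,\Psi_0)$. This solution solves the linear equation \eqref{sys} with the continuous real control $t\mapsto u(\Psi(t))$. It therefore stays on $\SSS$ and is $C^1$ with values in $\HH{-2}$. By \eqref{BL}, the propagator of this linear equation is locally bounded and strongly continuous on $\HH3$. Interpolation and density give the same on $\HH s$ for $0\le s\le3$. \qed

\subsection{Proof of Proposition \ref{implicit}}

We have $|\theta'|\le\kappa$ on $[0,1]$. By \eqref{kappa}, the map $r\mapsto V_{\theta(r)}(\Psi)$ is a $\frac12$-contraction of $[0,1]$. It has a unique fixed point, which does not depend on the phase of $\Psi$. Each $V_\tau$ is $2$-Lipschitz on $\SSS$, so $\VVV$ is $4$-Lipschitz. Finally,
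\[
|\VVV-V_\sigma|=|V_{\theta(\VVV)}-V_\sigma|\le M\kappa\,\VVV(1-\VVV)\le\tfrac12\VVV(1-\VVV),
\]
which is \eqref{compare}. \qed

\end{document}
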